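\documentclass[a4paper,11pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{txfonts,microtype}
\usepackage[hidelinks,bookmarksnumbered]{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}

\title{\textsc{Derived invariance of holomorphic three-forms on simply connected varieties and on varieties without Ricci-flat factors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Given a derived equivalence between smooth projective complex varieties $X$ and $Y$ and a polarization of $X$, Abuaf has constructed a homomorphism between their algebras of holomorphic forms. It is bijective in degrees at most two, but it can vanish in degree three. We prove that it always induces an isomorphism between the spaces of three-forms annihilated by all holomorphic trivector fields. The corresponding statement in degree four is false.

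We then prove, in arbitrary dimension, that $h^{3,0}(X)=h^{3,0}(Y)$ in each of the following cases: both varieties are simply connected; neither universal cover has $\C$ or a Calabi-Yau threefold as a direct factor; $X$ has nonzero signature. The proofs use an $L^2$ extension of trivector fields defined by fibrewise Ricci-flat metrics, and the Hochschild cohomology algebra of a Calabi-Yau threefold.
\end{abstract}

\section{Introduction}

Let $\Phi:D^b(X)\to D^b(Y)$ be an equivalence between the derived categories of two connected smooth projective complex varieties, and let $n$ be their common dimension. The conjecture attributed to Kontsevich asserts that $h^{p,q}(X)=h^{p,q}(Y)$ for all $p,q$. This article is about the number $h^{3,0}$ of holomorphic three-forms.

Hochschild homology determines $h^{n,0}$ and $h^{n-1,0}$. The invariance of $h^{1,0}$ is due to Popa and Schnell \cite{PS11}, and that of $h^{n-2,0}$ and $h^{2,0}$ to Abuaf \cite{Abu26a,Abu26b}. These results give the invariance of $h^{3,0}$ for $n\leq5$. In higher dimension, all the $h^{p,0}$ are invariant for varieties of maximal Albanese dimension \cite{CP19}, and under suitable hypotheses on the kernel of $\Phi$ or on the algebras $\bigoplus_pH^{p,p}$ \cite{Abu17}.\\

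We recall the result of \cite{Abu26b}. Let $F$ be the cohomological transform of $\Phi$, and let $h=c_1(L)$ for an ample line bundle $L$ on $X$. For a holomorphic form $\eta$ on $Y$, set
\begin{equation}\label{eq:theta}
 \vartheta(\eta)=e^{ih}\cup F^{-1}\bigl(\eta\cup F(e^{-ih})\bigr).
\end{equation}
This is the complex conjugate of the map called $\Theta^\bullet_{F,i}$ in \cite{Abu26b}. It is a homomorphism of graded algebras $H^{\bullet,0}(Y)\to H^{\bullet,0}(X)$, and \cite[Theorem~1]{Abu26b} says that it is bijective in degrees one and two. The same paper raises the case of degree three, and gives a Calabi-Yau threefold on which $\vartheta$ kills the volume form. Here and below, a \emph{Calabi-Yau threefold} is a simply connected projective threefold with trivial canonical bundle.\\

\textbf{Our aim is to locate the three-forms on which $\vartheta$ can fail, and to recover them by another method.}\\

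The contraction $\langle\theta,\eta\rangle$ of a holomorphic $p$-vector field with a holomorphic $p$-form on $X$ is a constant. Put
\[
 N^p(X)=\bigl\{\eta\in H^{p,0}(X)\ :\ \langle\theta,\eta\rangle=0
 \ \text{ for all }\theta\in H^0(X,\wedge^pT_X)\bigr\}.
\]
Every form with a zero belongs to $N^p(X)$, and $N^p(X)=H^{p,0}(X)$ unless $\OO_X$ is a direct summand of $\Omega^p_X$. Our first result has the same hypotheses as \cite[Theorem~1]{Abu26b}.

\begin{theo}\label{thm:one}
For every derived equivalence $\Phi:D^b(X)\to D^b(Y)$ of smooth projective complex varieties and every ample line bundle on $X$, the map $\vartheta$ restricts to an isomorphism
\[
 N^3(Y)\xrightarrow{\ \sim\ }N^3(X).
\]
In particular, if neither variety has a nowhere vanishing holomorphic three-form, then $\vartheta$ is bijective in degree three and $h^{3,0}(X)=h^{3,0}(Y)$.
\end{theo}

The statement becomes false if $N^3$ is replaced by $H^{3,0}$ or by $N^4$; see Remark~\ref{rem:sharp}.

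To prove the theorem, we restrict $\Phi$ to dense open subsets of $X$ and $Y$ which fibre over a common base with Ricci-flat fibres. If a three-form vanishes on the fibres, its leading term involves at most two fibre directions. The theorem of \cite{Abu26b}, applied to the fibres, then shows that $\vartheta$ does not kill it. If a three-form does not vanish on the fibres, the Ricci-flat metrics turn it into a holomorphic trivector field on the open subset, and the two pair nontrivially. The main point is that this field is square integrable, so it extends to the whole variety.\\

These trivector fields impose strong restrictions on the variety, and this leads to our second result. We write $\sigma(X)$ for the topological signature, which is zero if $n$ is odd.

\begin{theo}\label{thm:two}
Let $X$ and $Y$ be derived-equivalent smooth projective complex varieties. Suppose that $X$ satisfies one of the following conditions:
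\begin{enumerate}
\item[\rm(a)] $X$ has no nontrivial connected finite \'etale cover;
\item[\rm(b)] the universal cover of $X$ has no direct factor isomorphic to $\C$ or to a Calabi-Yau threefold;
\item[\rm(c)] $\chi(\OO_X)\neq0$ or $\sigma(X)\neq0$.
\end{enumerate}
Then $h^{3,0}(X)\leq h^{3,0}(Y)$. Consequently $h^{3,0}(X)=h^{3,0}(Y)$ if each of the two varieties satisfies one of these conditions. This is the case if both are simply connected, and also if $\sigma(X)\neq0$.
\end{theo}

We show that a three-form which is nonzero on the fibres forces the universal cover to split, and forces $\chi(\OO_X)$ and $\sigma(X)$ to vanish. This settles (b) and (c). In case (a), the forms left to treat are the volume forms of Calabi-Yau threefolds $C$ which are direct factors of $X$. Since $\vartheta$ may kill such forms, we use instead the ideal of the Hochschild cohomology of $X$ generated by the classes of positive degree on $C$. We prove that one of its minimal generators lies in $H^3(Y,\OO_Y)$.

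Several ingredients come from earlier work. The fibration in Section~\ref{subsec:fibration} is a preliminary for which we claim no novelty. It combines Kawamata's study of the support of the kernel \cite{Kaw02} with the quotient construction of Campana and Koll\'ar-Miyaoka-Mori (see \cite{Cam81} and \cite[IV.4]{Kol96}). Equivalences between the fibres of canonical and Albanese fibrations were obtained by Toda \cite{Tod06} and by Lieblich and Olsson \cite{LO22}. Our extension argument is in the spirit of Takegoshi's relative Lefschetz theorem \cite{Tak95}. The splitting is close to results on foliations with trivial canonical class and a compact leaf \cite{LPT18,DPPT22}, but our leaves need not be compact. The use of the Hochschild algebra to recognize Ricci-flat varieties goes back to Huybrechts and Nieper-Wi\ss kirchen \cite{HN11}.

We do not prove the invariance of $h^{3,0}$ for all varieties. Free quotients of a product of two Calabi-Yau threefolds are an example of what remains; see Remark~\ref{rem:left}.\\

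Section~\ref{subsec:fibration} sets up the fibration and Section~\ref{subsec:extension} proves the extension result. Theorem~\ref{thm:one} follows in Section~\ref{subsec:injectivity}. The universal cover is split in Section~\ref{subsec:splitting}. Section~\ref{subsec:hochschild} treats the Calabi-Yau factors and completes the proof of Theorem~\ref{thm:two}.

\bigskip

\noindent\textbf{AI disclosure.} This article was written by an AI system.

\section{Ricci-flat fibrations and the homomorphism in degree three}

This section contains the proof of Theorem~\ref{thm:one}. We begin by stating the two results on $\Phi$ that we take from the literature. Let
\[
 HT^k(X)=\bigoplus_{p+q=k}H^q(X,\wedge^pT_X).
\]
Contraction makes $H^\bullet(X,\C)$ a module over the graded-commutative algebra $HT^\bullet(X)$. A class $\gamma\in H^q(X,\wedge^pT_X)$ acts by an operator $\iota_\gamma$ of Hodge bidegree $(-p,q)$. We write $m_x$ for cup product by $x$, so that $\iota_\gamma=m_\gamma$ when $p=0$.
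\begin{enumerate}
\item[(A)] The map $F$ commutes with complex conjugation, and there is an isomorphism of graded algebras $\varphi:HT^\bullet(X)\to HT^\bullet(Y)$ such that $F\iota_\gamma F^{-1}=\iota_{\varphi(\gamma)}$. This follows from \cite[Theorem~1.4]{CRV12} and \cite[Theorem~1.2]{MS09}; see \cite[Section~2.1]{Abu26b}.
\item[(B)] For every equivalence and every polarization, $\vartheta$ maps $H^{p,0}(Y)$ to $H^{p,0}(X)$ for all $p$, and it is bijective for $p\leq2$ \cite[Proposition~2.1 and Theorem~1]{Abu26b}.
\end{enumerate}

\subsection{The fibration attached to an equivalence}\label{subsec:fibration}

Let $\mathcal P,\mathcal Q\in D^b(X\times Y)$ be the kernels of $\Phi$ and $\Phi^{-1}$. They have the same support $Z$. The projections of $Z$ to $X$ and to $Y$ are surjective with connected fibres, and $p_X^*K_X$ and $p_Y^*K_Y$ have the same degree on every curve in $Z$; see \cite{Kaw02} and \cite[Section~6.1]{Huy06}. We denote the fibres of these projections by $Z_x\subset Y$ and $Z_y\subset X$.

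\begin{prop}\label{prop:fibration}
There are dense open subsets $X^\circ\subset X$ and $Y^\circ\subset Y$, a smooth affine variety $B$ with trivial tangent bundle, and smooth projective surjections $f:X^\circ\to B$ and $g:Y^\circ\to B$, with connected fibres $X_b$ and $Y_b$ of some dimension $d$, such that the following hold.
\begin{enumerate}
\item[\rm(1)] The canonical bundles of $X_b$ and $Y_b$ are torsion.
\item[\rm(2)] On $X^\circ\times Y$ and on $X\times Y^\circ$, the kernels $\mathcal P$ and $\mathcal Q$ are the direct images of perfect complexes $\mathcal P_B$ and $\mathcal Q_B$ on $W=X^\circ\times_BY^\circ$. The restrictions of these complexes to $X_b\times Y_b$ are the kernels of an equivalence $\Phi_b:D^b(X_b)\to D^b(Y_b)$ and of its inverse.
\item[\rm(3)] There is a smooth volume form $\Upsilon$ on $X^\circ$ such that the associated metric on $K_X$ is flat on every $X_b$, and such that the ratio of $\Upsilon$ to a smooth volume form of $X$ lies between two positive constants. The same holds for $Y$.
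\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the morphism $f$.} For $x\in X$, put $R_0(x)=\{x\}$, and let $R_{k+1}(x)$ be the union of the sets $Z_y$ which meet $R_k(x)$. The sets $R_k(x)$ are connected and increase with $k$. They are the fibres of closed symmetric subsets $R_k\subset X\times X$.

Suppose that $K_X$ has degree zero on all curves in a closed set $E\subset X$. Then $K_Y$ has degree zero on all curves in $p_Y(Z\cap(E\times Y))$, because each of them is dominated by a curve in $Z\cap(E\times Y)$. The same holds with $X$ and $Y$ exchanged. By induction,
\begin{equation}\label{eq:trivial}
 K_X\text{ has degree zero on every curve contained in }R_k(x).
\end{equation}

Among the irreducible components of the $R_k$ which dominate the first factor, choose one, say $\Gamma\subset R_{k_0}$, of maximal dimension $n+d$, and put $m=2k_0$. For very general $x$ we have $\dim R_k(x)\leq d$ for all $k$. If $(x,x')\in\Gamma$ is very general, the fibre of the second projection $\Gamma\to X$ over $x'$ is contained in $R_m(x)$. It therefore has dimension at most $d$, so the second projection is surjective.

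It follows that the components of the general fibres of the first projection cover a dense open subset of $X$. They are integral $d$-cycles $V$ satisfying $|V|\times|V|\subset R_m$, and this condition is closed in the Chow variety. Hence there is an irreducible projective subvariety $S$ of the Chow variety whose members $V_s$ all satisfy this condition and cover $X$, and whose general member is integral. Let $\nu:\mathcal V\to X$ be the evaluation map of the reduced universal family, which is irreducible.

A very general member $V_s$ contains a very general point $x$. Every member which meets $V_s$ is supported in $R_{2m}(x)$, a set of dimension $d$. Since all members have the same degree, only finitely many meet $V_s$, and no other member contains $V_s$. Thus $\nu$ is birational and has finite fibres over $V_s$. By Zariski's main theorem, it is an isomorphism over a neighbourhood of $V_s$. So for a suitable dense open subset $B\subset S$, the universal family over $B$ is an open subset $X^\circ\subset X$. Shrinking $B$, we may assume that $B$ and the projective morphism $f:X^\circ\to B$ are smooth, and that the fibres are connected.

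For very general $x\in X^\circ$, the set $R_k(x)$ meets only finitely many fibres of $f$, as these lie in $R_{k+m}(x)$. Its intersection with $X_{f(x)}$ is therefore open and closed in it, so $R_k(x)\subset X_{f(x)}$ for all $k$. Thus, for very general $b$, every $Z_y$ which meets $X_b$ is contained in $X_b$. This is a constructible condition on $b$, so it holds for all $b$ after shrinking $B$.

\emph{Step 2: the morphism $g$.} The set $Y^\circ=\{y:Z_y\subset X^\circ\}$ is open, and
\[
 Z^\circ:=Z\cap(X^\circ\times Y)=Z\cap(X\times Y^\circ)
\]
is proper and surjective over both $X^\circ$ and $Y^\circ$. The reduced image of $Z^\circ$ in $B\times Y^\circ$ is proper and bijective over the smooth variety $Y^\circ$. It is therefore the graph of a morphism $g:Y^\circ\to B$. This morphism is proper with connected fibres, because $Z^\circ\to B$ is. We shrink $B$ so that $g$ is smooth and $B$ is affine with trivial tangent bundle. By \eqref{eq:trivial} and the argument preceding it, $K_{X_b}$ and $K_{Y_b}$ are numerically trivial. They are torsion by \cite{Bea83}, which proves (1).

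\emph{Step 3: the relative kernels.} By the description of $Z^\circ$, the restrictions of $\mathcal P$ and $\mathcal Q$ define inverse equivalences between the enhanced quasi-coherent derived categories of $X^\circ$ and $Y^\circ$. The Hochschild cohomology of either category vanishes in negative degrees and equals $\OO(B)$ in degree zero. So the equivalence induces an automorphism $u\mapsto u'$ of $\OO(B)$. For $x\in X_b$, the function $u$ acts on $\OO_x$ by the scalar $u(b)$. Hence $u'$ acts by this scalar on $\Phi(\OO_x)$, which is nonzero and supported in $Y_b$. It follows that $u'(b)=u(b)$, so $u'=u$.

An $\OO(B)$-linear structure on such a category is the same as a morphism of $E_2$-algebras from $\OO(B)$ to its Hochschild cochains \cite[Appendix~D.1]{Lur18}. Such a morphism factors uniquely through the truncation $\tau_{\leq0}$, which here is the discrete ring $HH^0$. It is therefore determined by the ring homomorphism $\OO(B)\to HH^0$, and so our equivalence is $\OO(B)$-linear. By \cite[Theorem~1.2]{BFN10}, it and its inverse are given by kernels $\mathcal P_B$ and $\mathcal Q_B$ on $W$, whose direct images are the original kernels. They are bounded with coherent cohomology, hence perfect, since $W$ is smooth. Their relative convolutions are the structure sheaves of the diagonals, and this remains true after base change to $b$. This proves (2).

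\emph{Step 4: the volume form.} Choose a smooth projective compactification $\bar B$ of $B$ to which the map $b\mapsto[X_b]$ into the Chow variety extends. Let $\bar X$ be the normalization of the closure of $X^\circ$ in $X\times\bar B$, with projections $\mu:\bar X\to X$ and $\pi:\bar X\to\bar B$. The fibres of $\pi$ are connected of dimension $d$. Since $X_b\times X_b\subset R_m$ and $R_m$ is closed, $\mu$ maps each fibre of $\pi$ into a set $R_m(x)$. By \eqref{eq:trivial}, $\mu^*K_X$ has degree zero on every curve contracted by $\pi$.

As $\mu^*K_X$ is torsion on the generic fibre, it is $\Q$-linearly equivalent to a $\Q$-divisor whose components map onto prime divisors of $\bar B$. Subtracting suitable multiples of the pullbacks of these prime divisors, we get
\[
 \mu^*K_X\sim_\Q\pi^*D_0+D,
\]
where $D$ is effective and its support contains no set $\pi^{-1}(\Delta)$ with $\Delta\subset\bar B$ a prime divisor. But $D$ is $\Q$-Cartier and has degree zero on all contracted curves, so its support contains every fibre that it meets. Therefore $D=0$.

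A smooth metric on the $\Q$-line bundle $D_0$ now pulls back to a continuous metric on $\mu^*K_X$. Over $X^\circ$ this metric is smooth, and it is flat on each $X_b$. Since $\bar X$ is compact, it is comparable to the pullback of a smooth metric on $K_X$. We take for $\Upsilon$ the associated volume form. The same proof applies to $Y$, because any two points of $Y_b$ are joined by a chain of at most $m+1$ sets $Z_x$.
\end{proof}

We fix these fibrations from now on. The conclusions of the proposition are symmetric in $X$ and $Y$, so whatever we deduce from them for $X$ also holds for $Y$.

Let $F_b$ be the cohomological transform of $\Phi_b$, and let $\vartheta_b$ be the map \eqref{eq:theta} for $\Phi_b$ and $L|_{X_b}$. Write $v(-)=\operatorname{ch}(-)\sqrt{\operatorname{td}}$ for the Mukai vector. The normal bundles of $W$ in $X\times Y$ and of $X_b\times Y_b$ in $W$ are trivial. By Grothendieck-Riemann-Roch, the restrictions of $v(\mathcal P)$ to $X^\circ\times Y$ and to $X\times Y^\circ$ are thus the direct images of $v(\mathcal P_B)$ in the rational Chow groups. Moreover, $v(\mathcal P_B)$ restricts on $X_b\times Y_b$ to the Mukai vector of the kernel of $\Phi_b$. The same is true for $\mathcal Q$. In particular,
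\begin{equation}\label{eq:restriction}
 F(x)|_{Y_b}=F_b(x|_{X_b}),\qquad
 F^{-1}(y)|_{X_b}=F_b^{-1}(y|_{Y_b}),\qquad
 \vartheta(\eta)|_{X_b}=\vartheta_b(\eta|_{Y_b}).
\end{equation}
We put
\[
 H^{3,0}_B(X)=\ker\bigl(H^{3,0}(X)\to H^{3,0}(X_b)\bigr),
\]
and define $H^{3,0}_B(Y)$ in the same way. These spaces do not depend on $b$, since $f$ and $g$ are topologically locally trivial.

\subsection{Extension of trivector fields}\label{subsec:extension}

Fix a K\"ahler form $\omega$ on $X$ of class $h$. By Yau's theorem \cite{Yau78}, the class of $\omega|_{X_b}$ contains a unique Ricci-flat K\"ahler form $\omega_b$. By Bochner's principle, holomorphic tensors on $X_b$ are parallel for $\omega_b$; see \cite{Bea83}. For $\eta\in H^{3,0}(X)$, let $\theta_b$ be the trivector field on $X_b$ dual to $\eta|_{X_b}$. It is defined by
\[
 \langle\theta_b,\xi\rangle=(\xi,\eta|_{X_b})_{\omega_b}
\]
for all $(3,0)$-covectors $\xi$ on $X_b$, where the right-hand side is the pointwise Hermitian product. The field $\theta_b$ is parallel, hence holomorphic.

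\begin{prop}\label{prop:extension}
For every $\eta\in H^{3,0}(X)$ there is $\theta\in H^0(X,\wedge^3T_X)$ which coincides with $\theta_b$ along $X_b$ for every $b\in B$. In particular, $N^3(X)\subset H^{3,0}_B(X)$.
\end{prop}

\begin{proof}
If $d<3$, we take $\theta=0$. Assume $d\geq3$. The harmonic $(0,3)$-forms on $X_b$ are the parallel ones. So contraction with $\omega_b^3$ gives an isomorphism $H^0(X_b,\wedge^3T_{X_b})\to H^3(X_b,\OO_{X_b})$, and it sends $\theta_b$ to a fixed nonzero multiple of the class of $\bar\eta|_{X_b}$. The dimension of these spaces does not depend on $b$. By Grauert's theorem, contraction with $h^3$ is therefore an isomorphism of vector bundles
\[
 f_*\wedge^3T_{X^\circ/B}\xrightarrow{\ \sim\ }R^3f_*\OO_{X^\circ}.
\]
The class $\bar\eta\in H^3(X,\OO_X)$ gives a holomorphic section of the target. Hence the fields $\theta_b$ form a holomorphic trivector field $\theta$ on $X^\circ$.

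We now compute its $L^2$ norm. The form $\Xi_b=\iota_{\theta_b}\iota_{\bar\theta_b}\omega_b^d$ is parallel, hence closed. For every K\"ahler form $\rho$ on $X_b$ we have the pointwise identity
\[
 |\theta_b|^2_\rho\;\omega_b^d=c_0\,\rho^3\wedge\Xi_b,
\]
where $c_0$ depends only on $d$. The integral of the left-hand side thus depends only on the class of $\rho$. Taking first $\rho=\omega|_{X_b}$ and then $\rho=\omega_b$, we get
\[
 \int_{X_b}|\theta|^2_\omega\,\omega_b^d
 =\int_{X_b}\bigl|\eta|_{X_b}\bigr|^2_{\omega_b}\,\omega_b^d
 =c_0'\int_{X_b}\eta\wedge\bar\eta\wedge\omega^{d-3},
\]
where $c_0'$ depends only on $d$. The last integral is independent of $b$, and so is $\int_{X_b}\omega_b^d$. So the mean value of $|\theta|_\omega^2$ on $X_b$, for the measure $\omega_b^d$, is a constant $\kappa$.

A flat metric on $K_{X_b}$ is unique up to a scalar. The volume form $\Upsilon$ of Proposition~\ref{prop:fibration}(3) is therefore the product of the fibrewise volume forms $\omega_b^d$ with a volume form on $B$. By Fubini's theorem,
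\[
 \int_{X^\circ}|\theta|_\omega^2\,\Upsilon=\kappa\int_{X^\circ}\Upsilon.
\]
Since $\Upsilon$ is comparable to $\omega^n$, the right-hand side is finite and $\theta$ is square integrable for $\omega^n$. A square integrable holomorphic section of a vector bundle extends across a proper analytic subset, so $\theta$ extends to $X$.

Finally, $\langle\theta,\eta\rangle=\bigl|\eta|_{X_b}\bigr|^2_{\omega_b}$. If $\eta\in N^3(X)$, this gives $\eta|_{X_b}=0$.
\end{proof}

\subsection{Injectivity in degree three}\label{subsec:injectivity}

We first apply (B) to the fibres. This treats the forms which vanish on them.

\begin{prop}\label{prop:horizontal}
The map $\vartheta$ restricts to an isomorphism $H^{3,0}_B(Y)\to H^{3,0}_B(X)$.
\end{prop}

\begin{proof}
By \eqref{eq:restriction}, $\vartheta$ maps the first space to the second. It suffices to prove injectivity, because the same argument for $\Phi^{-1}$ then gives the opposite inequality of dimensions.

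Choose $w\in\mathrm{CH}^\bullet(Y)_\C$ with cohomology class $F(e^{-ih})$. Let $\Gamma$ be a cycle on $W$ representing the component of dimension $n$ of
\[
 p_X^*e^{ih}\cdot v(\mathcal Q_B)\cdot p_Y^*w\in\mathrm{CH}^\bullet(W)_\C.
\]
Since $\vartheta$ preserves degrees, it is induced by the component of dimension $n$ of $p_X^*e^{ih}\cdot v(\mathcal Q)\cdot p_Y^*w$. This class differs from that of the closure of $\Gamma$ by a cycle supported over $X\setminus X^\circ$. An integral $n$-dimensional correspondence acts on holomorphic forms by zero if it does not dominate $X$, and by pullback followed by trace if it does. So $\vartheta$ is induced by $\Gamma$. In the same way, for $b$ in a dense open subset of $B$, the fibre of $\Gamma$ over $b$ is a $d$-cycle which induces $\vartheta_b$.

Choose a small ball $U\subset X^\circ$ around a general point. Over $U$, the cycle $\Gamma$ is a linear combination, with coefficients $c_\alpha$, of graphs of holomorphic maps $s_\alpha:U\to Y^\circ$. These satisfy $g\circ s_\alpha=f$, since $\Gamma$ lies in $W$. For holomorphic forms $\eta$ on $Y$ and $\xi$ on $Y_b$, with $b\in f(U)$, we have
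\begin{equation}\label{eq:graphs}
 \vartheta(\eta)|_U=\sum_\alpha c_\alpha s_\alpha^*\eta,\qquad
 \vartheta_b(\xi)|_{U\cap X_b}=\sum_\alpha c_\alpha(s_\alpha|_{U\cap X_b})^*\xi.
\end{equation}

Let $0\neq\eta\in H^{3,0}_B(Y)$. Let $a$ be the largest integer such that $\eta|_{Y^\circ}$ is a section of $g^*\Omega_B^a\wedge\Omega_{Y^\circ}^{3-a}$. Then $a\geq1$. The leading term of $\eta$ is a nonzero section of $g^*\Omega^a_B\otimes\Omega^{3-a}_{Y^\circ/B}$. For general $b\in f(U)$, it restricts to a nonzero element
\[
 \eta_b\in\wedge^aT_b^*B\otimes H^{3-a,0}(Y_b).
\]
The maps $s_\alpha$ commute with the projections to $B$. By \eqref{eq:graphs}, $\vartheta(\eta)|_U$ is therefore a section of $f^*\Omega_B^a\wedge\Omega_U^{3-a}$, and its image in $f^*\Omega^a_B\otimes\Omega^{3-a}_{U/B}$ agrees along $U\cap X_b$ with $(\mathrm{id}\otimes\vartheta_b)(\eta_b)$. Since $3-a\leq2$, statement (B) for $\Phi_b$ shows that this element is nonzero. Being holomorphic on the connected manifold $X_b$, it is nonzero on $U\cap X_b$. Hence $\vartheta(\eta)\neq0$.
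\end{proof}

It remains to see that $\vartheta$ respects the subspaces $N^3$. We do this by expressing the vanishing of the pairing through nilpotence, which is preserved by conjugation.

\begin{lem}\label{lem:null}
One has $\vartheta(N^3(Y))\subset N^3(X)$.
\end{lem}

\begin{proof}
Let $\eta\in N^3(Y)$. We claim that $\iota_\gamma m_\eta$ is nilpotent on $H^\bullet(Y,\C)$ for every $\gamma\in HT^3(Y)$. The component of $\gamma$ in $H^q(Y,\wedge^{3-q}T_Y)$ contributes an operator of cohomological degree $2q\geq0$. So $\iota_\gamma m_\eta$ is triangular, and we may assume that $\gamma\in H^0(Y,\wedge^3T_Y)$. On $H^q(Y,\Omega^p_Y)$ the operator is then induced, up to sign, by the bundle endomorphism $u=\iota_\gamma\circ(\eta\wedge-)$ of $\Omega^p_Y$. For $k\geq1$, the map
\[
 \Omega^3_Y\longrightarrow\OO_Y,\qquad
 \xi\longmapsto\operatorname{tr}\bigl(u^{k-1}\circ\iota_\gamma\circ(\xi\wedge-)\bigr),
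\]
is a holomorphic trivector field. It vanishes on $\eta$, which means that $\operatorname{tr}(u^k)=0$. Thus $u$ is nilpotent, and the claim follows.

Now let $\theta\in H^0(X,\wedge^3T_X)$, and put $F_z=F\circ m_{e^{zh}}$. For integral $z$, this is the transform of $\Phi\circ(-\otimes L^z)$, so (A) shows that $F_z\iota_\theta F_z^{-1}$ is contraction by an element of $HT^3(Y)$. As this operator is polynomial in $z$, the same holds for $z=-i$. By the claim, the operator
\[
 \iota_\theta\,F_{-i}^{-1}\,m_\eta\,F_{-i}
\]
is nilpotent. It sends $1\in H^0(X,\C)$ to $\iota_\theta\vartheta(\eta)=\pm\langle\theta,\vartheta(\eta)\rangle\cdot1$. Therefore $\langle\theta,\vartheta(\eta)\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Proposition~\ref{prop:extension}, applied to $Y$, gives $N^3(Y)\subset H^{3,0}_B(Y)$. So $\vartheta$ is injective on $N^3(Y)$ by Proposition~\ref{prop:horizontal}, and it maps this space into $N^3(X)$ by Lemma~\ref{lem:null}. The same argument for $\Phi^{-1}$ and a polarization of $Y$ gives $\dim N^3(X)\leq\dim N^3(Y)$. Hence the map is bijective. The last assertion holds because a form with a zero belongs to $N^3$.
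\end{proof}

\begin{rem}\label{rem:sharp}
In \cite[Remark~2.8]{Abu26b}, Abuaf constructs a Calabi-Yau threefold $C$, an autoequivalence and a polarization for which $\vartheta$ is zero on $H^{3,0}(C)$. Here $N^3(C)=0$. So one cannot replace $N^3$ by $H^{3,0}$ in Theorem~\ref{thm:one}.

Let $D$ be a curve of genus at least two. On $C\times D$, take the product of this autoequivalence with the identity, and a product polarization. Then $\vartheta$ is zero on $H^{4,0}(C\times D)=H^{3,0}(C)\otimes H^{1,0}(D)$. This nonzero space equals $N^4(C\times D)$, since each of its elements has a zero. So Theorem~\ref{thm:one} fails in degree four.
\end{rem}

\section{Ricci-flat factors and derived invariance of \texorpdfstring{$h^{3,0}$}{h(3,0)}}

By Proposition~\ref{prop:horizontal}, a difference between $h^{3,0}(X)$ and $h^{3,0}(Y)$ can only come from forms which are nonzero on the fibres. Put
\[
 c=h^{3,0}(X)-\dim H^{3,0}_B(X).
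\]
We first describe the geometry of $X$ when $c>0$. Under condition (a) we find $c$ Calabi-Yau threefolds as direct factors of $X$. We then show that each of them produces a three-form on $Y$.

\subsection{Splitting of the universal cover}\label{subsec:splitting}

\begin{lem}\label{lem:foliations}
There is a decomposition $T_X=\TT\oplus\TT'$ into integrable holomorphic subbundles with the following properties. For every $b\in B$, the bundle $\TT|_{X_b}$ is a parallel subbundle of $T_{X_b}$. Its orthogonal complement for $\omega_b$ is $\TT'\cap T_{X_b}$, and this is the common kernel of the forms $\eta|_{X_b}$ with $\eta\in H^{3,0}(X)$.
\end{lem}

\begin{proof}
Let $(\eta_k)$ be a basis of $H^{3,0}(X)$, and let $\theta_k$ be the trivector fields given by Proposition~\ref{prop:extension}. Define a holomorphic endomorphism $\phi$ of $T_X$ by
\[
 \lambda(\phi(v))=\sum_k\langle\theta_k,\lambda\wedge\iota_v\eta_k\rangle,
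 \qquad v\in T_X,\ \lambda\in\Omega^1_X.
\]
Its characteristic polynomial is constant because $X$ is compact. Hence $\TT=\operatorname{im}\phi^n$ and $\TT'=\ker\phi^n$ are complementary subbundles.

Along $X_b$ the fields $\theta_k$ are tangent to $X_b$, so $\phi$ takes values in $T_{X_b}$. For $v,v'\in T_{X_b}$ we have
\[
 (\phi(v),v')_{\omega_b}=\sum_k\bigl(\iota_v\eta_k|_{X_b},\ \iota_{v'}\eta_k|_{X_b}\bigr)_{\omega_b}.
\]
Thus the restriction of $\phi$ to $T_{X_b}$ is parallel and self-adjoint, and its kernel is the common kernel of the $\eta_k|_{X_b}$. Its image is therefore $\TT|_{X_b}$ and its kernel is $\TT'\cap T_{X_b}$.

It suffices to check integrability on $X^\circ$. The bundle $\TT$ is integrable because it is parallel on each fibre. Let $\eta_k'$ be the component of $\eta_k$ in the direct summand $\wedge^3\TT^*$ of $\Omega_X^3$. The forms $\eta'_k$ and $\eta_k$ have the same restriction to $X_b$, so the common kernel of the $\eta_k'$ on $X^\circ$ is $\TT'$. The $\eta_k'$ are holomorphic on $X$, hence closed, so this kernel is integrable.
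\end{proof}

Every point of $X$ has a \emph{product chart}: a product $U_1\times U_2$ of polydiscs in which $\TT$ is tangent to $U_1$ and $\TT'$ is tangent to $U_2$. The forms $\omega_b$ define a Hermitian metric on $\TT|_{X^\circ}$. The next lemma shows that this metric is constant in the directions of $\TT'$.

\begin{lem}\label{lem:metric}
This metric extends to a smooth Hermitian metric on $\TT$ over $X$. In each product chart it is the pullback of a metric on $U_1$.
\end{lem}

\begin{proof}
By the implicit function theorem, the normalized potentials of the forms $\omega_b-\omega|_{X_b}$ depend smoothly on $b$. Hence there is a closed real $(1,1)$-form $\rho=\omega+i\partial\bar\partial\psi$ on $X^\circ$ which restricts to $\omega_b$ on each $X_b$. In a small product chart in $X^\circ$, choose coordinates $z_j$ on $U_1$ and $(w,t)$ on $U_2$, where the coordinates $t$ come from $B$. The indices $j,k,l$ below refer only to the coordinates $z$. The coefficients of our metric are the $\rho_{j\bar k}$.

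The orthogonality in Lemma~\ref{lem:foliations} gives $\rho_{w\bar k}=0$. As $\rho$ is closed, $\partial_w\rho_{j\bar k}=\partial_j\rho_{w\bar k}=0$. Now fix $b$ and one of the coordinates $t$, and put
\[
 \alpha_{\bar k}=\rho_{t\bar k},\qquad
 \dot\rho_{j\bar k}=\partial_t\rho_{j\bar k}=\partial_j\alpha_{\bar k},\qquad
 u=\rho^{j\bar k}\dot\rho_{j\bar k}=\partial_t\log\det(\rho_{j\bar k}).
\]
Two lifts to $\TT'$ of a tangent vector of $B$ differ by a vector of $T_{X_b}$ orthogonal to $\TT$. So $\alpha$ is a globally defined section of $\overline{\TT}^*$ on $X_b$. If $\nabla$ is the Levi-Civita connection of $\omega_b$, then $\dot\rho_{j\bar k}=\nabla_j\alpha_{\bar k}$, so $\dot\rho$ and $u$ are also globally defined on $X_b$. Since $\TT$ is parallel, we may integrate by parts on $X_b$ in the directions of $\TT$ alone.

The leaves of $\TT$ are local Riemannian factors of the fibres, so they are Ricci-flat. Differentiating the equation $\partial_j\partial_{\bar k}\log\det(\rho_{\bullet\bar\bullet})=0$ with respect to $t$ gives $\partial_j\partial_{\bar k}u=0$. Integrating $\bar u\,\rho^{j\bar k}\partial_j\partial_{\bar k}u$ by parts, we get $\partial_{\bar k}u=0$. Since $\rho$ is closed, $\nabla_{\bar l}\dot\rho_{j\bar k}$ is symmetric in $k$ and $l$. Therefore
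\[
 \rho^{j\bar l}\nabla_{\bar l}\dot\rho_{j\bar k}
 =\rho^{j\bar l}\nabla_{\bar k}\dot\rho_{j\bar l}=\partial_{\bar k}u=0.
\]
A second integration by parts gives
\[
 \int_{X_b}|\dot\rho|^2\,\omega_b^d
 =\int_{X_b}\bigl(\nabla_j\alpha_{\bar k},\,\dot\rho_{j\bar k}\bigr)\,\omega_b^d
 =-\int_{X_b}\bigl(\alpha_{\bar k},\,\rho^{j\bar l}\nabla_{\bar l}\dot\rho_{j\bar k}\bigr)\,\omega_b^d=0.
\]
So $\partial_t\rho_{j\bar k}=0$. The matrix $(\rho_{j\bar k})$ is Hermitian, so its derivatives in $\bar w$ and $\bar t$ vanish too.

Finally, let $U_1\times U_2$ be any product chart of $X$. A leaf of $\TT$ which meets $X_b$ stays in $X_b$, because $X_b$ is a closed submanifold to which $\TT$ is tangent. The chart therefore meets $X^\circ$ in a set $U_1\times U_2^\circ$, where $U_2^\circ$ is the complement of a proper analytic subset of $U_2$. As $U_2^\circ$ is connected, the metric is pulled back from $U_1$ on this set. It thus extends to the chart.
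\end{proof}

\begin{prop}\label{prop:splitting}
Suppose that $c>0$.
\begin{enumerate}
\item[\rm(1)] The universal cover of $X$ has a direct factor isomorphic to $\C$ or to a Calabi-Yau threefold.
\item[\rm(2)] One has $\chi(\OO_X)=\sigma(X)=0$.
\item[\rm(3)] If $X$ has no nontrivial connected finite \'etale cover, then $X\simeq C_1\times\dots\times C_c\times X'$, where the $C_j$ are Calabi-Yau threefolds and $X'$ is smooth and projective. Every fibre $X_b$ contains a slice $C_1\times\dots\times C_c\times\{x'\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $c>0$, the rank $r$ of $\TT$ is positive. Give $X$ the orthogonal sum of the metric of Lemma~\ref{lem:metric} and an arbitrary Hermitian metric on $\TT'$. That lemma shows that the leaves of $\TT$ are totally geodesic. We apply the theorem of Blumenthal and Hebda \cite{BH83}: a complete simply connected Riemannian manifold with a totally geodesic foliation whose orthogonal distribution is integrable is a product of two manifolds, and the two foliations are those of the product. We obtain a decomposition
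\[
 \widetilde X\simeq M\times M'
\]
of the universal cover, with $\TT$ tangent to $M$ and $\TT'$ tangent to $M'$. It is biholomorphic because both foliations are holomorphic. By Lemma~\ref{lem:metric}, the metric on $\TT$ is pulled back from $M$.

The manifold $M$ is the universal cover of a leaf contained in a fibre $X_b$. It is thus the de Rham factor of the universal cover of $X_b$ defined by the parallel subbundle $\TT$. By \cite{Bea83}, there is a holomorphic isometry
\[
 M\simeq\C^a\times M_1\times\dots\times M_s,
\]
where the $M_j$ are compact and simply connected, with holonomy $SU(n_j)$ or $Sp(n_j)$. By Lemma~\ref{lem:foliations}, $M$ carries holomorphic three-forms whose common kernel is zero.

Suppose that $a=0$. No $M_j$ has a nonzero holomorphic one-form, so every holomorphic three-form on $M$ is a sum of pullbacks from the factors. Each $M_j$ therefore has a nonzero holomorphic three-form. This forces its holonomy to be $SU(3)$, so each $M_j$ is a Calabi-Yau threefold. If instead $a>0$, then $\C$ is a factor of $M$. This proves (1).

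For (2), let $\kappa$ be the Todd class or the $L$-class, and let $\kappa_j$ be its component in $H^{2j}$. Each of $\TT$ and $\TT'$ is the normal bundle of a holomorphic foliation. By Bott's vanishing theorem \cite{Bot70}, $\kappa_j(\TT)=0$ for $j>r$ and $\kappa_j(\TT')=0$ for $j>n-r$. Hence $\kappa_n(T_X)=\kappa_r(\TT)\,\kappa_{n-r}(\TT')$. On $\widetilde X$, the Chern-Weil form of $\kappa_r(\TT)$ is the product of the top-degree $\kappa$-forms of the factors of $M$. This top-degree form is zero for $\C^a$ with $a>0$. It is also zero for a Ricci-flat threefold, since $\operatorname{td}_3=c_1c_2/24$ and the $L$-form has no component of degree six. So $\kappa_n(T_X)=0$, and (2) follows from the Riemann-Roch and signature theorems.

For (3), the group $\pi_1(X)$ preserves both foliations and the metric on $\TT$. It therefore acts diagonally on $M\times M'$, and by holomorphic isometries on $M$. The $M_j$ have no holomorphic vector fields, so the group of these isometries is the product of $\C^a\rtimes U(a)$ with a finite group. The image of $\pi_1(X)$ in it is a finitely generated linear group, hence residually finite by Malcev's theorem. Since $\pi_1(X)$ has no nontrivial finite quotient, this image is trivial. Thus $X\simeq M\times X'$ with $X'=M'/\pi_1(X)$. In particular $M$ is compact, so $a=0$ and $M$ is a product of $s$ Calabi-Yau threefolds.

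The slices $M\times\{x'\}$ are the leaves of $\TT$, so every $X_b$ contains one. By Lemma~\ref{lem:foliations}, a three-form on $X$ has the same restriction to $X_b$ as its component in $H^0(X,\wedge^3\TT^*)=H^{3,0}(M)$. This last space has dimension $s$ and restricts injectively to $X_b$. Hence $s=c$.
\end{proof}

\subsection{Calabi-Yau factors and Hochschild cohomology}\label{subsec:hochschild}

Let $C$ be a Calabi-Yau threefold with volume form $\Omega_C$, and put $A_C=HT^\bullet(C)$. Contraction with $\Omega_C$ identifies $H^q(C,\wedge^pT_C)$ with $H^{3-p,q}(C)$. So $H^\bullet(C,\C)$ is a free $A_C$-module generated by $\Omega_C$, and
\[
 A_C^1=A_C^5=0,\qquad \dim A_C^3=2+2h^{1,1}(C)\geq4,\qquad A_C^6=\C\tau
\]
for a nonzero class $\tau$. By Serre duality, the product $A_C^k\times A_C^{6-k}\to\C\tau$ is a perfect pairing.

Suppose that $X=C\times X'$. By the K\"unneth formula, $A=HT^\bullet(X)$ is the graded tensor product $A_C\otimes A'$, with $A'=HT^\bullet(X')$. We identify $A_C$ with $A_C\otimes1$, and we let $\mathfrak a=A_C^{>0}\otimes A'$ be the ideal generated by $A_C^{>0}$. The next proposition does not use the fibration.

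\begin{prop}\label{prop:hochschild}
There is a class $\beta\in H^3(Y,\OO_Y)$ such that $\varphi^{-1}(\beta)$ belongs to $\mathfrak a$ and has a nonzero component in $A_C^3\otimes1$.
\end{prop}

\begin{proof}
Using (A), we identify $A$ with $HT^\bullet(Y)$, and the $A$-module $V=H^\bullet(X,\C)$ with $H^\bullet(Y,\C)$. We say that elements of $H^q(Y,\wedge^pT_Y)$ and of $H^{p,q}(Y)$ have \emph{weight} $q$. Weights are nonnegative, and they add under multiplication and under the action on $V$.

\emph{Step 1: the ideal $\mathfrak a$ is graded by weight.} The operator which multiplies an element by its weight is a derivation of $A$ of degree zero. We show that every such derivation preserves $\mathfrak a$. Expand its restriction $A_C\to A_C\otimes A'$ in a homogeneous basis of $A'$. Up to the Koszul signs, the coefficients are homogeneous derivations of $A_C$. It suffices to show that no homogeneous derivation $\partial$ of $A_C$ sends an element $x\in A_C^k$ with $k>0$ to $1$.

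Suppose that $\partial x=1$. If $k$ is even, let $e$ be minimal with $x^e=0$. Then $0=\partial(x^e)=ex^{e-1}$, which is absurd. If $k$ is odd, then $k=3$. As $\dim A_C^3\geq4$, there is $x'\in A_C^3$ independent of $x$ with $xx'=0$. Then $0=\partial(xx')=x'-(\partial x')x$ with $\partial x'\in\C$, which is again absurd.

\emph{Step 2: the class $\tau$ has weight three.} The annihilator of $\mathfrak a$ in $A$ is $\tau\otimes A'$, and it is graded by weight by Step 1. Its component of degree six is $\C\tau$. So $\tau\in H^q(Y,\wedge^{6-q}T_Y)$ for some $q$, and $\iota_\tau$ has degree $2q-6$ on $H^\bullet(Y,\C)$. The complex conjugate operator $\overline{\iota_\tau}$ has the same degree. This conjugate can be computed on either variety, since $F$ is real.

On $H^\bullet(X,\C)$, the operator $\iota_\tau$ sends $\Omega_C\otimes1$ to a nonzero multiple of $\overline{\Omega_C}\otimes1$. So $\Omega_C\otimes1$ is an eigenvector of $\overline{\iota_\tau}\,\iota_\tau$ with nonzero eigenvalue. This operator is therefore not nilpotent. Its degree $4q-12$ on $H^\bullet(Y,\C)$ must be zero, so $q=3$. In particular,
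\begin{equation}\label{eq:notau}
 xy\neq\tau\qquad\text{for all }x\in H^4(Y,\OO_Y)\text{ and }y\in A,
\end{equation}
because all components of $xy$ have weight at least four.

\emph{Step 3: a factorization of the class of a point of $Y$.} We have
\[
 \mathfrak a/A^{>0}\mathfrak a=A_C^{>0}/(A_C^{>0}\cdot A_C^{>0}).
\]
This space lies in degrees two, three and four, since $\tau\in A_C^3\cdot A_C^3$. By Step 1, we can lift a basis of it to elements $x_\lambda\in\mathfrak a$ which are homogeneous for both degree and weight. They generate the ideal $\mathfrak a$.

The subspace $\mathfrak aV$ is compatible with the Hodge decomposition of $Y$. Choose a complement $V_0$ with the same property. Since $V=H^\bullet(C,\C)\otimes H^\bullet(X',\C)$ is free over $A_C$, the kernel of $\iota_\tau$ is $\mathfrak aV$. So $\iota_\tau$ is injective on $V_0$. It raises weights by three, hence all weights occurring in $V_0$ are at most $n-3$.

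We have $V=V_0+\sum_\lambda x_\lambda V$, and $\mathfrak a$ is nilpotent. Iterating, we see that $V$ is spanned by the products
\[
 x_{\lambda_1}\cdots x_{\lambda_e}\,v,\qquad v\in V_0\text{ of pure Hodge type on }Y.
\]
Each product has pure Hodge type on $Y$, so one of them is a nonzero element of $H^{n,n}(Y)$. We fix such a product. A factor of positive polyvector degree on $Y$ would lower the first Hodge index, and no factor raises it. So all the $x_{\lambda_j}$ lie in $H^\bullet(Y,\OO_Y)$. Their degrees add up to at least three, because $v$ has weight at most $n-3$.

\emph{Step 4: one of the factors has degree three.} Suppose that two of the factors have degree two. The component of degree two of $\mathfrak a$ is $A_C^2$, since $A_C^1=0$. Their product $x\in H^4(Y,\OO_Y)$ is therefore a nonzero element of $A_C^4$. By duality there is $y\in A_C^2$ with $xy=\tau$. This contradicts \eqref{eq:notau}.

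Suppose next that a factor $x$ has degree four. Write
\[
 x=x_0+x_1,\qquad x_0\in A_C^4,\quad x_1\in(A_C^3\otimes A'^1)\oplus(A_C^2\otimes A'^2).
\]
As $x$ is one of the chosen generators, $x_0\notin A_C^2\cdot A_C^2$. By duality there is $y\in A_C^2$ with $x_0y=\tau$ and $y\cdot A_C^2\cdot A_C^2=0$. Duality then gives $y\cdot A_C^2=0$. We also have $y\cdot A_C^3\subset A_C^5=0$. Hence $x_1y=0$ and $xy=\tau$, which again contradicts \eqref{eq:notau}.

So no factor has degree four, and at most one has degree two. Since the degrees add up to at least three, some factor $\beta$ has degree three. It lies in $H^3(Y,\OO_Y)\cap\mathfrak a$. Its class in $\mathfrak a/A^{>0}\mathfrak a$ is nonzero, and this class is its component in $A_C^3\otimes1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Proposition~\ref{prop:horizontal},
\begin{equation}\label{eq:count}
 h^{3,0}(X)=\dim H^{3,0}_B(Y)+c.
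\end{equation}
If $c=0$, the inequality follows. By Proposition~\ref{prop:splitting}, this covers conditions (b) and (c).

Assume (a) and $c>0$, and write $X=C_1\times\dots\times C_c\times X'$ as in Proposition~\ref{prop:splitting}(3). For $\beta\in H^3(Y,\OO_Y)$, let $\ell_j(\beta)\in A^3_{C_j}$ be the K\"unneth component of $\varphi^{-1}(\beta)$ which has degree zero on all factors other than $C_j$. Proposition~\ref{prop:hochschild}, applied to the factor $C_j$, gives a class $\beta_j$ with $\ell_j(\beta_j)\neq0$. Since $\varphi^{-1}(\beta_j)$ lies in the ideal generated by $A_{C_j}^{>0}$, we have $\ell_k(\beta_j)=0$ for $k\neq j$. So the linear map $\ell=(\ell_1,\dots,\ell_c)$ has rank at least $c$.

We claim that $\ell(\beta)=0$ whenever $\bar\beta\in H^{3,0}_B(Y)$. Let $\Omega_j$ be the pullback to $X$ of the volume form of $C_j$. By (A),
\[
 \iota_{\varphi^{-1}(\beta)}\Omega_j=F^{-1}\bigl(\beta\cup F(\Omega_j)\bigr).
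\]
As $\beta|_{Y_b}=0$, the right-hand side restricts to zero on $X_b$ by \eqref{eq:restriction}. The fibre $X_b$ contains a slice $C_j\times\{\mathrm{pt}\}$. On this slice the left-hand side restricts to $\iota_{\ell_j(\beta)}\Omega_{C_j}$. Indeed, a class of positive degree in $HT^\bullet$ of the other factors sends $1$ either to zero or to a class of positive degree, and the latter vanishes at a point. Since $\Omega_{C_j}$ generates a free $A_{C_j}$-module, $\ell_j(\beta)=0$. This proves the claim.

We conclude from \eqref{eq:count} that
\[
 h^{3,0}(Y)=\dim\ker\ell+\operatorname{rk}\ell\geq\dim H^{3,0}_B(Y)+c=h^{3,0}(X).
\]
If $Y$ also satisfies one of the three conditions, exchanging $X$ and $Y$ gives equality. Finally, the signature is a derived invariant (see \cite[Theorem~1]{Abu26a} and the references there), so $\sigma(X)\neq0$ implies that both varieties satisfy (c).
\end{proof}

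\begin{rem}\label{rem:left}
If each of $X$ and $Y$ satisfies (b) or (c), then $H^{3,0}_B=H^{3,0}$ on both sides. Proposition~\ref{prop:horizontal} then shows that $\vartheta$ itself is bijective in degree three, for every polarization.

By Theorem~\ref{thm:two}, a derived-equivalent pair with $h^{3,0}(X)>h^{3,0}(Y)$ can exist only if $X$ has a nontrivial finite \'etale cover, its universal cover has $\C$ or a Calabi-Yau threefold as a factor, and $\chi(\OO_X)=\sigma(X)=0$. We do not know how to exclude this case. An example of such an $X$ is the quotient of a product of two Calabi-Yau threefolds by a free diagonal action of a nontrivial finite group preserving both volume forms. Its Hochschild cohomology is the algebra of invariants of a tensor product and need not be a tensor product itself, so the proof of Proposition~\ref{prop:hochschild} does not apply.
\end{rem}

\end{document}
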